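\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}

\title{Equitable partitions of Johnson graphs with an arbitrary eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the Johnson graph $J(n,w)$, $n\geq 4w$, has an equitable $2$-partition with the eigenvalue $\lambda_i(n,w)=(w-i)(n-w-i)-i$, then $\min(i,w-i)\leq 2+O(w/\ln n)$. For $w\geq 4$ and $n\geq 3^{8w}$, only $i\in\{1,w-2,w-1,w\}$ is possible, and every partition with a sufficiently sparse cell comes from a point, a $(w-1)$-design or a Steiner system $S(w-2,w-1,n)$. For fixed $w$ and large $n$, this decides the realizability of all quotient matrices, with all eigenvalues, apart from $n^{o(1)}$ of them. The bound on the eigenvalue extends to equitable partitions with any number of cells, and so to completely regular codes.
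\end{abstract}

\section{Introduction}

Let the vertex set of a graph be divided into nonempty {\it cells} $C_1,\dots,C_r$. This partition is {\it equitable} if the number $s_{jk}$ of neighbours in $C_k$ of a vertex of $C_j$ depends only on $j$ and $k$. The matrix $(s_{jk})$ is its {\it quotient matrix}. The eigenvalues of this matrix belong to the spectrum of the graph and are called the eigenvalues of the partition. A matrix is {\it realizable} if it is the quotient matrix of some equitable partition. A set of vertices is a {\it completely regular code} if grouping all vertices by their distance to it gives an equitable partition.

The Johnson graph $J(n,w)$, $n\geq 2w$, has the $w$-subsets of $[n]=\{1,\dots,n\}$ as vertices, two of them being adjacent when they share $w-1$ points. Its eigenvalues are $\lambda_i=\lambda_i(n,w)=(w-i)(n-w-i)-i$, $0\leq i\leq w$. An equitable $2$-partition has the eigenvalue $\lambda_0$ and one more eigenvalue $\lambda_i$, $i\geq1$. The basic problem of the area is to decide which $2\times 2$ matrices are realizable. Even the special case of $1$-perfect codes, a part of Delsarte's conjecture, was settled only recently \cite{EZZ}.

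The problem has mostly been approached one eigenvalue at a time. Meyerowitz \cite{Meyer} solved it for $\lambda_1$. For $\lambda_2$, the graphs $J(n,3)$ were treated in \cite{GG,EGGV}. Vorob'ev \cite{Vor} proved that $\lambda_2$ does not occur for $w\geq 4$, $n>2w$, and found the realizable matrices for $n=2w$. At the other end of the spectrum, partitions with $\lambda_w$ are $(w-1)$-designs, whose existence for large $n$ follows from the work of Keevash \cite{K1,K2}. Steiner systems induce partitions with $\lambda_{w-1}$, see \cite{AM}. For general $i$, the cells are $(i-1)$-designs \cite{Delsarte,Martin}, which gives the standard divisibility conditions. For fixed $w$, these conditions leave a number of candidate matrices linear in $n$ for each $i$.

Here we treat all eigenvalues at once. We prove that an equitable $2$-partition of $J(n,w)$, $n\geq 4w$, can have the eigenvalue $\lambda_i$ only if
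$$\min(i,w-i)\leq 2+\frac{Cw}{\ln n},$$
where $C$ is an absolute constant. For fixed $w$ and large $n$ we go further and solve the existence problem for all but $n^{o(1)}$ matrices. Two things are left open. The undecided matrices describe partitions with the eigenvalue $\lambda_{w-1}$ or $\lambda_{w-2}$ in which both cells are dense. Also, our bounds do not cover the range $2w\leq n<4w$.

The proofs rest on a divisibility condition for the squared norm of an integer eigenfunction. A second-moment congruence of a related kind was found by Gavrilyuk and Metsch \cite{GM} for Cameron--Liebler line classes. Prime divisors of binomial coefficients were applied to the standard conditions for perfect codes in \cite{ES,Gordon}. Our handling of small primes follows Erd\H{o}s's proof of the Sylvester--Schur theorem \cite{Erdos}.

Section 2 collects the notation and the known results that we need. Section 3 contains the divisibility condition. In Section 4 we derive from it bounds on the eigenvalues of equitable partitions with any number of cells for $n\geq 4w$. In Section 5 we describe the equitable $2$-partitions for $n\geq 3^{8w}$.

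\section{Preliminaries}

Functions on the $k$-subsets of $[n]$ are real-valued and carry the standard inner product. A {\it $\lambda_i$-eigenfunction} is a nonzero function $f$ on $w$-subsets with $Af=\lambda_if$, where $A$ is the adjacency matrix of $J(n,w)$. For a function $g$ on $k$-subsets, put
$$Ug(x)=\sum_{u\in x}g(x\setminus\{u\}),\quad |x|=k+1,\qquad Dg(z)=\sum_{v\notin z}g(z\cup\{v\}),\quad |z|=k-1.$$
The operators $U$ and $D$ are adjoint, and $DU-UD=(n-2k)I$ on functions on $k$-subsets. A function $h$ is {\it harmonic} if $Dh=0$. For $g$ defined on $i$-subsets, $i\leq w$, we write $g^\uparrow=U^{w-i}g/(w-i)!$. Thus $g^\uparrow(x)$ is the sum of $g$ over the $i$-subsets of the $w$-set $x$.

\begin{lemma}\label{L:norm}
The $\lambda_i$-eigenfunctions of $J(n,w)$ are exactly the functions $h^\uparrow$, where $h$ is a nonzero harmonic function on $i$-subsets. Moreover,
$$\|h^\uparrow\|^2=\binom{n-2i}{w-i}\|h\|^2.$$
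\end{lemma}
\begin{proof}
The first statement is classical \cite{Delsarte}. The commutation relation gives, by induction on $j$, that $DU^jh=j(n-2i-j+1)U^{j-1}h$. Hence $\|U^jh\|^2=j(n-2i-j+1)\|U^{j-1}h\|^2$. Multiply these equalities for $j=1,\dots,w-i$ and divide by $(w-i)!^2$.
\end{proof}

Let $v_p$ denote the exponent of a prime $p$. By Legendre's formula,
\begin{equation}\label{E:Legendre}
v_p\binom{y}{k}=\sum_{q=p,p^2,\dots}\left(\Big\lfloor\frac yq\Big\rfloor-\Big\lfloor\frac kq\Big\rfloor-\Big\lfloor\frac{y-k}q\Big\rfloor\right).
\end{equation}
Every term is $0$ or $1$. For $q>k$, the term is $1$ exactly when the interval $(y-k,y]$ contains a multiple of $q$.

Put $L_k=\operatorname{lcm}(1,\dots,k)$, so that $v_p(L_k)$ is the number of powers $p,p^2,\dots$ not exceeding $k$. By (\ref{E:Legendre}), $\binom yk$ divides $L_y$. Hanson \cite{Hanson} proved that $L_k<3^k$. We will use the number
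$$K=(L_wL_{2w})^2<3^{6w}.$$

\begin{lemma}\label{L:denominators}
Let $g$ be a function on $i$-subsets, $1\leq i\leq w\leq n/2$. If $g^\uparrow$ takes integer values, then so does $L_wg$.
\end{lemma}
\begin{proof}
Let $W$ be the inclusion matrix of $i$-subsets versus $w$-subsets, so that $g^\uparrow=gW$. Wilson \cite{Wilson} proved that for $i\leq w\leq n-i$ there are unimodular integer matrices $E,F$ such that $EWF$ is diagonal, and each of its $\binom ni$ diagonal entries has the form $\binom{w-j}{i-j}$, $0\leq j\leq i$. These entries divide $L_w$. The vector $(gE^{-1})(EWF)=g^\uparrow F$ is integral. Hence $L_wgE^{-1}$ is integral, and so is $L_wg$.
\end{proof}

We write the quotient matrix of an equitable $2$-partition $(C_1,C_2)$ as $[[a,b],[c,d]]$. Its row sums are $w(n-w)$, so it is determined by the positive integers $b$ and $c$. The following facts are standard, and follow from $\lambda_0-\lambda_i=i(n+1-i)$ and from counting the edges between the cells.

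\begin{proposition}\label{P:matrix}
A partition $(C_1,C_2)$ of $J(n,w)$ is equitable with the eigenvalue $\lambda_i$, $i\geq1$, if and only if $\chi_{C_1}$ is the sum of a constant and a $\lambda_i$-eigenfunction. In this case $b+c=i(n+1-i)\leq wn$, the constant equals $|C_1|/\binom nw=c/(b+c)$, and $b\chi_{C_1}-c\chi_{C_2}$ is a $\lambda_i$-eigenfunction.
\end{proposition}

\begin{lemma}\label{L:primes}(\cite{BHP})
For all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.
\end{lemma}

\section{Eigenfunctions taking integer values}

By Lemmas \ref{L:norm} and \ref{L:denominators}, the squared norm of an integer eigenfunction is, up to small primes, a multiple of $\binom{n-2i}{w-i}$. We now show that a large part of this binomial coefficient is coprime to the number of vertices. That part must divide the numerator of the mean square of the function.

\begin{theorem}\label{T:integer}
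Let $f$ be an integer-valued $\lambda_i$-eigenfunction of $J(n,w)$, and let $\|f\|^2/\binom nw=P/P'$ with positive integers $P,P'$. Then for every $m$ with $1\leq m\leq\min(i,w-i)$,
\begin{equation}\label{E:main}
\binom{n-w-i+m}{m}\ \text{ divides }\ KP.
\end{equation}
\end{theorem}
\begin{proof}
Write $f=h^\uparrow$ as in Lemma \ref{L:norm}. Then
$$\binom{n-2i}{w-i}\,\|L_wh\|^2\,P'=L_w^2\binom nw P.$$
The number $\|L_wh\|^2$ is an integer by Lemma \ref{L:denominators}. Therefore
\begin{equation}\label{E:raw}
\binom{n-2i}{w-i}\ \text{ divides }\ L_w^2\binom nw P.
\end{equation}

Let $Q=\binom{n-w-i+m}{m}$, and let $T$ be the set of integers in $(n-w-i,\,n-w-i+m]$. Fix a prime $p$. Let $e$ be the number of powers of $p$ that exceed $2w$ and have a multiple in $T$. By (\ref{E:Legendre}),
$$v_p(Q)\leq e+v_p(L_{2w}).$$
If $e=0$, then $v_p(Q)\leq v_p(K)$, as required. Suppose that $e\geq1$.

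Since $m\leq w-i$, we have $T\subseteq(n-w-i,\,n-2i]$. So (\ref{E:Legendre}) gives $v_p\binom{n-2i}{w-i}\geq e$.

Let $q$ be the least power of $p$ exceeding $2w$. It divides some $t\in T$. Since $m\leq i$, we have $t\leq n-w$. Thus every integer in $(n-w,n]$ exceeds $t$, and does so by less than $w+i\leq 2w<q$. It follows that $(n-w,n]$ contains no multiple of $q$, and so no multiple of any higher power of $p$. By (\ref{E:Legendre}), $v_p\binom nw\leq v_p(L_{2w})$.

Now (\ref{E:raw}) yields $e\leq 2v_p(L_w)+v_p(L_{2w})+v_p(P)$. Hence $v_p(Q)\leq v_p(KP)$.
\end{proof}

An equitable partition with few eigenvalues supplies an eigenfunction for which $P$ is small.

\begin{theorem}\label{T:partition}
Suppose that an equitable partition of $J(n,w)$ has exactly $s$ distinct eigenvalues other than $\lambda_0$, and that $\lambda_i$ is one of them. Then there is a positive integer $P\leq(wn)^{3s-1}$ such that (\ref{E:main}) holds for all $1\leq m\leq\min(i,w-i)$. For a $2$-partition with the quotient matrix $[[a,b],[c,d]]$, one can take $P=bc$.
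\end{theorem}
\begin{proof}
For a $2$-partition, Proposition \ref{P:matrix} shows that the eigenfunction $b\chi_{C_1}-c\chi_{C_2}$ has mean square $(b^2c+c^2b)/(b+c)=bc$. So Theorem \ref{T:integer} applies with $P=bc$.

In general, let $V$ be the space of functions that are constant on the cells. It is invariant under $A$, and $A$ acts on it by the quotient matrix. Denote the distinct eigenvalues of this action by $\theta_0=\lambda_0$, $\theta_1=\lambda_i$, $\theta_2,\dots,\theta_s$. They are integers in $[-w,w(n-w)]$, so any two differ by at most $wn$. Put $\psi_l(t)=\prod_{j\neq l}(t-\theta_j)$. On $V$, the integer matrix $\psi_l(A)$ acts as $\psi_l(\theta_l)$ times the orthogonal projection onto the $\theta_l$-eigenspace.

Choose a cell $C$ for which $f=\psi_1(A)\chi_C$ is nonzero. Then $f$ is an integer-valued $\lambda_i$-eigenfunction, and it takes a constant value $\alpha$ on $C$. The projection property gives
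$$0<\|f\|^2=\psi_1(\theta_1)\langle f,\chi_C\rangle=\psi_1(\theta_1)\,\alpha\,|C|,\qquad \|f\|^2\leq\psi_1(\theta_1)^2|C|.$$
Therefore $0<|\alpha|\leq|\psi_1(\theta_1)|\leq(wn)^s$.

Since the graph is connected, the function $\psi_0(A)\chi_C$ is constant. Its value is the integer $\beta=\psi_0(\theta_0)|C|/\binom nw$, and $0<\beta\leq(wn)^s$. Eliminating $|C|$ and cancelling the factor $\theta_0-\theta_1$, we obtain
$$\frac{\|f\|^2}{\binom nw}=\frac{\alpha\beta\,\psi_1(\theta_1)}{\psi_0(\theta_0)}=\frac{|\alpha|\,\beta\prod_{j=2}^s|\theta_1-\theta_j|}{\prod_{j=2}^s(\theta_0-\theta_j)}.$$
The last numerator is at most $(wn)^{3s-1}$. Take it as $P$ in Theorem \ref{T:integer}.
\end{proof}

The condition is already restrictive for small graphs. Take $n=100$, $w=10$, $i=6$ and $m=4$. The primes $29$ and $43$ divide $\binom{88}4$ and do not divide $K$, so both must divide $bc$. No positive integers with $b+c=570$ have this property. Hence $J(100,10)$ has no equitable $2$-partition with the eigenvalue $\lambda_6$.

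\section{Johnson graphs $J(n,w)$, $n\geq 4w$}

Comparing the sizes of the two numbers in (\ref{E:main}) shows that an eigenvalue from the middle of the spectrum must be accompanied by many others.

\begin{theorem}\label{T:4w}
Let $n\geq 4w$. Suppose that an equitable partition of $J(n,w)$ has exactly $s$ distinct eigenvalues other than $\lambda_0$, and that $\lambda_i$ is one of them. Then
\begin{equation}\label{E:log}
\min(i,w-i)\leq 3s-1+\frac{6s\ln w+7w}{\ln(n/w)}.
\end{equation}
If $n$ exceeds an absolute constant, then also
\begin{equation}\label{E:short}
\min(i,w-i)\leq 7s\,n^{0.525}.
\end{equation}
\end{theorem}
\begin{proof}
Let $m=\min(i,w-i)$; we may assume that $m\geq1$. Take $P$ from Theorem \ref{T:partition}, and define $Q$ and $T$ as in the proof of Theorem \ref{T:integer}. We have $n-w-i\geq n/2$ and $m\leq w/2$. Hence
$$\Big(\frac nw\Big)^m\leq\Big(\frac{n-w-i+m}{m}\Big)^m\leq Q\leq KP\leq 3^{6w}(wn)^{3s-1}.$$
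Taking logarithms and using $\ln(wn)=\ln(n/w)+2\ln w$ and $6\ln3<7$, we get (\ref{E:log}).

A prime in $T$ exceeds $n/2\geq 2w$. So it divides $Q$ but not $K$, and therefore it divides $P$. Since $P\leq(wn)^{3s-1}\leq(n/2)^{6s-2}$, the set $T$ contains fewer than $6s-2$ primes. For large $n$, Lemma \ref{L:primes} gives a prime among any $\lceil n^{0.525}\rceil+1$ consecutive elements of $T$. Thus $m=|T|<(6s-2)(n^{0.525}+2)$, and (\ref{E:short}) follows.
\end{proof}

\begin{corollary}\label{C:two}
There is an absolute constant $C$ with the following property. If $n\geq4w$ and $J(n,w)$ has an equitable $2$-partition with the eigenvalue $\lambda_i$, then
$$\min(i,w-i)\leq 2+\frac{Cw}{\ln n}.$$
\end{corollary}
\begin{proof}
Here $s=1$. If $n\geq w^{3/2}$, then $\ln(n/w)\geq\frac13\ln n$, and we use (\ref{E:log}). If $n<w^{3/2}$ and $n$ is large, then (\ref{E:short}) gives the bound $7w^{0.8}=O(w/\ln n)$. The finitely many remaining pairs $(n,w)$ are covered by increasing $C$.
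\end{proof}

The {\it strength} of a proper nonempty subset of the vertices of $J(n,w)$ is the largest $t$ for which it is a $t$-design.

\begin{corollary}\label{C:codes}
A completely regular code of strength $t$ and covering radius $r\geq1$ in $J(n,w)$, $n\geq4w$, satisfies
$$\min(t+1,w-t-1)\leq 3r-1+\frac{6r\ln w+7w}{\ln(n/w)}.$$
\end{corollary}
\begin{proof}
The characteristic function of the code has a nonzero component in the $\lambda_{t+1}$-eigenspace \cite{Delsarte}. Hence $\lambda_{t+1}$ is an eigenvalue of its distance partition. This partition has $r+1$ cells, so $s\leq r$ in (\ref{E:log}).
\end{proof}

The linear dependence on $s$ in (\ref{E:log}) cannot be improved. Indeed, for $i\leq w/2$, group the vertices by the size of their intersection with a fixed $i$-set. This partition is equitable with the eigenvalues $\lambda_0,\dots,\lambda_i$, so $\min(i,w-i)=s$.

\section{Johnson graphs $J(n,w)$, $n\geq 3^{8w}$}

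We begin by recalling three known constructions, see \cite{AM,Martin,Meyer}. All designs below are simple.

\begin{construction}\label{C:point}
Let $C_1$ consist of the $w$-sets that contain a fixed point. The partition is equitable with the eigenvalue $\lambda_1$ and $(b,c)=(n-w,w)$.
\end{construction}

\begin{construction}\label{C:design}
Let $C_1$ be a $(w-1)$-$(n,w,\mu)$ design, $1\leq\mu\leq n-w$. The partition is equitable with the eigenvalue $\lambda_w$ and $(b,c)=(w(n-w+1-\mu),\,w\mu)$.
\end{construction}

\begin{construction}\label{C:Steiner}
Let $C_1$ consist of the $w$-sets that contain a block of a Steiner system $S(w-2,w-1,n)$. The partition is equitable with the eigenvalue $\lambda_{w-1}$ and $(b,c)=((w-1)(n-2w+2),\,w(w-1))$.
\end{construction}

The last construction is the only way to obtain the eigenvalue $\lambda_{w-1}$ with a sparse cell.

\begin{proposition}\label{P:Steiner}
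Let $w\geq3$, and let $(C_1,C_2)$ be an equitable $2$-partition of $J(n,w)$ with the eigenvalue $\lambda_{w-1}$. If $c<w(n-2w+2)/L_w$, then the partition is given by Construction \ref{C:Steiner}.
\end{proposition}
\begin{proof}
By Proposition \ref{P:matrix} and Lemma \ref{L:norm}, $\chi_{C_1}=g^\uparrow$, where $g=h+\frac{c}{w(b+c)}$ and $h$ is a harmonic function on $(w-1)$-subsets. Since $b+c=(w-1)(n-w+2)$, every $(w-2)$-set $z$ satisfies
\begin{equation}\label{E:marginal}
Dg(z)=\frac{c}{w(w-1)}.
\end{equation}
For a $(w-1)$-set $y$, let $\nu(y)$ be the number of members of $C_1$ containing $y$. Then
\begin{equation}\label{E:degree}
\nu(y)=DUg(y)=(n-2w+2)g(y)+UDg(y)=(n-2w+2)g(y)+\frac cw.
\end{equation}
By Lemma \ref{L:denominators}, a negative value $g(y)$ would be at most $-1/L_w$. By the assumption on $c$, this would make $\nu(y)$ negative. So $g\geq0$.

Let $\mathcal B$ be the support of $g$, and let $y\in\mathcal B$. Every $w$-set $x\supset y$ has $g^\uparrow(x)>0$ and so belongs to $C_1$. Hence $\nu(y)=n-w+1$, and (\ref{E:degree}) gives $g(y)>1-1/L_w\geq1/2$. Since $g^\uparrow\leq1$, no $w$-set contains two members of $\mathcal B$. It follows that $g=\chi_{\mathcal B}$, and that no $(w-2)$-set lies in two members of $\mathcal B$. By (\ref{E:marginal}), every $(w-2)$-set lies in at least one. So $\mathcal B$ is a Steiner system $S(w-2,w-1,n)$, and $C_1$ consists of the $w$-sets containing one of its blocks.
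\end{proof}

From now on, the cells are numbered so that $b\geq c$. We call a pair of integers $b\geq c\geq1$, and the corresponding matrix, {\it exceptional} if $c\geq 3^{-8w}n$ and one of the following holds:
\begin{enumerate}
\item[(E1)] $b+c=(w-1)(n-w+2)$, and $n-2w+2$ divides $Kbc$;
\item[(E2)] $b+c=(w-2)(n-w+3)$, and $\binom{n-2w+4}{2}$ divides $Kbc$.
\end{enumerate}
These two types have the eigenvalues $\lambda_{w-1}$ and $\lambda_{w-2}$, respectively. In a partition with an exceptional matrix, each cell contains a fraction at least $3^{-8w}/w$ of all vertices.

\begin{proposition}\label{P:exceptional}
Fix $w\geq4$, let $n\geq4w$, and let $\tau$ denote the number of divisors.
\begin{enumerate}
\item There are $O_w(\tau(n-2w+2))=n^{o(1)}$ exceptional matrices.
\item The number of $n\leq X$ for which a matrix of type (E2) exists is $O_w(\sqrt X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
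Consider type (E1), and put $n'=n-2w+2$. Then $b=(w-1)n'+w(w-1)-c$, so $n'$ divides $Kc(c-w(w-1))$. Write $n'=n_1n_2$ with $n_1=\gcd(n',Kc)$. Then $n_2$ divides $c-w(w-1)$, and so
$$Kc\equiv0\pmod{n_1},\qquad Kc\equiv Kw(w-1)\pmod{n_2}.$$
Hence $\gcd(n_1,n_2)\leq Kw^2$, and $Kc$ is determined modulo $\operatorname{lcm}(n_1,n_2)\geq n'/(Kw^2)$. Since $c\leq wn$, each divisor $n_1$ of $n'$ accounts for $O_w(1)$ values of $c$.

Consider type (E2), and put $i=w-2$. Then $Kbc=\kappa\binom{n-2i}2$ for a positive integer $\kappa$. From $bc\leq(wn)^2/4$ and $\binom{n-2i}2\geq n^2/8$ we get $\kappa\leq2Kw^2$. The numbers $n$ and $\kappa$ determine $b+c$ and $bc$, so there are $O_w(1)$ matrices of this type. This proves the first statement.

For the second, note that $K(b-c)^2=R_\kappa(n)$, where
$$R_\kappa(t)=Ki^2(t+1-i)^2-2\kappa(t-2i)(t-2i-1).$$
Since $K$ is a square, $R_\kappa(n)=y^2$ for an integer $y$. We have $R_\kappa(i-1)<0<R_\kappa(2i)$. Thus $R_\kappa$ either has degree one, or is a quadratic $r_2t^2+r_1t+r_0$ with nonzero discriminant.

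In the first case, $n\leq X$ implies $|y|=O_w(\sqrt X)$, and $y$ determines $n$. In the second case,
$$(2r_2n+r_1)^2-4r_2y^2=r_1^2-4r_2r_0\neq0.$$
This equation has finitely many solutions if $r_2$ is negative or a square. Otherwise it is a generalized Pell equation, which has $O_w(\ln X)$ solutions with $1\leq n\leq X$. It remains to sum over the $O_w(1)$ values of $\kappa$.
\end{proof}

\begin{theorem}\label{T:large}
Let $w\geq4$ and $n\geq3^{8w}$. Every equitable $2$-partition of $J(n,w)$ is given by one of Constructions \ref{C:point}, \ref{C:design} and \ref{C:Steiner}, or has an exceptional quotient matrix. In particular, there are no equitable $2$-partitions with the eigenvalue $\lambda_i$ for $2\leq i\leq w-3$.
\end{theorem}
\begin{proof}
Let $\lambda_i$, $i\geq 1$, be the eigenvalue of the partition. Suppose that $\min(i,w-i)\geq3$. Theorem \ref{T:partition} with $m=3$ gives
$$\frac{n^3}{48}\leq\binom{n-w-i+3}{3}\leq Kbc\leq\frac{K(wn)^2}{4}.$$
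Then $n\leq12w^2K<3^{8w}$, a contradiction. So $i\in\{1,2,w-2,w-1,w\}$, and we consider these values in turn.
\begin{enumerate}
\item $i=1$. By the classification of Meyerowitz \cite{Meyer}, every equitable $2$-partition with the eigenvalue $\lambda_1$ is given by Construction \ref{C:point}.

\item $i=2$. By \cite[Theorem 2]{Vor}, there is no equitable $2$-partition with the eigenvalue $\lambda_2$ when $w\geq4$ and $n>2w$.

\item $i=w-2$. Theorem \ref{T:partition} with $m=2$ gives (E2). Consequently $n^2/8\leq Kbc\leq Kwnc$, and $c\geq n/(8wK)\geq3^{-8w}n$. So the matrix is exceptional.

\item $i=w-1$. Theorem \ref{T:partition} with $m=1$ gives (E1). By Proposition \ref{P:Steiner}, either the partition is given by Construction \ref{C:Steiner}, or $c\geq w(n-2w+2)/L_w\geq3^{-w}n$ and the matrix is exceptional.

\item $i=w$. By Proposition \ref{P:matrix} and Lemma \ref{L:norm}, the function $D\chi_{C_1}$ is constant. So $C_1$ is a $(w-1)$-design, as in Construction \ref{C:design}.\qedhere
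\end{enumerate}
\end{proof}

Combining this with the existence of designs, we obtain the list of realizable matrices outside the exceptional set.

\begin{theorem}\label{T:realizable}
For every $w\geq4$ there is $n_0(w)$ such that the following holds for $n\geq n_0(w)$. A non-exceptional matrix $[[a,b],[c,d]]$ with row sums $w(n-w)$ and $b\geq c\geq 1$ is realizable in $J(n,w)$ if and only if one of these conditions holds:
\begin{enumerate}
\item $(b,c)=(n-w,w)$;
\item $(b,c)=(w(n-w+1-\mu),\,w\mu)$ for an integer $\mu$, and $w-j$ divides $\mu\binom{n-j}{w-1-j}$ for all $0\leq j\leq w-1$;
\item $(b,c)=((w-1)(n-2w+2),\,w(w-1))$, and $w-1-j$ divides $\binom{n-j}{w-2-j}$ for all $0\leq j\leq w-2$.
\end{enumerate}
Moreover, for all but $O_w(\sqrt X)$ values of $n\leq X$, every equitable $2$-partition of $J(n,w)$ has one of the eigenvalues $\lambda_1$, $\lambda_{w-1}$, $\lambda_w$.
\end{theorem}
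\begin{proof}
Necessity follows from Theorem \ref{T:large}, since the divisibility conditions above are the standard ones for the designs in Constructions \ref{C:design} and \ref{C:Steiner}. The last statement follows from Theorem \ref{T:large} and Proposition \ref{P:exceptional}.

The first matrix is realized by Construction \ref{C:point}. Keevash \cite{K1} proved that for fixed block size and large $n$ a Steiner system exists whenever its divisibility conditions hold. So Construction \ref{C:Steiner} realizes the third matrix.

The integers $\mu$ satisfying the divisibility conditions of the second case are the multiples of the least positive one, $\mu_0$. Both $n-w+1$ and $w!$ satisfy them, so $\mu_0$ divides $n-w+1$ and is bounded in terms of $w$. Keevash's theorem on large sets \cite{K2} states that under these conditions, for large $n$, the $w$-subsets of $[n]$ can be partitioned into $(w-1)$-$(n,w,\mu_0)$ designs. The union of $\mu/\mu_0$ of them is a design of index $\mu$, and Construction \ref{C:design} applies.
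\end{proof}

Type (E1) cannot be removed from Theorem \ref{T:large}. For every prime power $n-1\equiv3\pmod4$, Gunderson and Semeraro \cite{GS} constructed a $3$-$(n,4,n/4)$ design $\mathcal B$ such that each $5$-set contains zero or two blocks. The function $\frac12\chi_{\mathcal B}^{\uparrow}$ then takes only the values $0$ and $1$. By Lemma \ref{L:norm} and Proposition \ref{P:matrix}, for $n>8$ it defines an equitable $2$-partition of $J(n,5)$ with the eigenvalue $\lambda_4$ and $(b,c)=(5n/2,\,3(n-8)/2)$. We do not know whether, for some fixed $w$, matrices of type (E2) are realizable for infinitely many $n$.

\end{document}
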